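\documentclass{article}
\usepackage{amsmath, amssymb, latexsym}
\title{Switching Constructions for Tur\'{a}n's (3, 4)-Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{problem}[theorem]{Problem}

\def\proof{\smallskip\noindent {\it Proof: \ }}
\def\endproof{\hfill\ensuremath{\square}\medskip}

\begin{document}

\maketitle

\begin{abstract}
We construct on the order of $k\,6^k$ non-isomorphic complexes on $3k+1$ vertices that attain the bound of Tur\'{a}n's (3, 4)-conjecture, and on the order of $k^2\,6^k$ on $3k+2$ vertices. The largest previous families, due to Frohmader, have size on the order of $6^k$ in both cases.
\end{abstract}

\section{Introduction}

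Tur\'{a}n \cite{turan} asked how many triples can be chosen from $n$ points without choosing all four triples of some four points. Following \cite{frohmader}, we phrase this in terms of simplicial complexes. In this paper, a \textit{complex} is a two-dimensional simplicial complex that has every possible edge, and in which no four vertices span four triangles. A triple of vertices that is not a triangle is \textit{missing}. Thus a complex is specified by its missing triples, and the only requirement is that every four vertices contain one. Tur\'{a}n \cite{turanconj} proposed the following answer.

\begin{conjecture} \label{conj}
A complex on $n$ vertices has at least $T(n)$ missing triples, where
$$T(n) = \left\{
\begin{array}{lcl}
k(k-1)(2k-1) & \textup{if} & n = 3k \\
k^2(2k-1) & \textup{if} & n = 3k+1 \\
k^2(2k+1) & \textup{if} & n = 3k+2.
\end{array}
\right.$$
\end{conjecture}

One obstacle to a proof is that many complexes attain the bound. Let $N(n)$ be the number of isomorphism classes of complexes on $n$ vertices with exactly $T(n)$ missing triples. After Tur\'{a}n's original example, Brown \cite{brown} showed that $N(3k) \geq k-1$, and Kostochka \cite{kostochka} that $N(3k) \geq 2^{k-2}$. Fon-der-Flaass \cite{fdf} found a way to build complexes from oriented graphs that accounts for all of these examples. Frohmader \cite{frohmader} proved that
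$$N(3k+1) \geq \tfrac{1}{2}\, 6^{k-1} \qquad \textup{and} \qquad N(3k+2) \geq 6^{k-1},$$
and suggested that his list might be nearly complete. To our knowledge, these bounds have not been improved for general $k$.

The values of $N(n)$ for $n \leq 12$ were computed by Applegate, Rains, and Sloane \cite{ars}, in the language of covering designs. They found $N(10) = 20$ and $N(11) = 40$, slightly more than the 18 and 36 given by Frohmader's formulas. We improve both of his bounds for every $k$ beyond these computations, by factors that tend to infinity.

\begin{theorem} \label{main}
For every $k \geq 4$,
\begin{eqnarray*}
N(3k+1) & \geq & \Big(1 + \frac{23k-80}{162}\Big) \cdot \frac{1}{2}\, 6^{k-1}, \\
N(3k+2) & \geq & \Big(1 + \frac{5k-17}{108} + \frac{25(k-4)(k-7)}{216^2}\Big) \cdot 6^{k-1}.
\end{eqnarray*}
In particular, $N(3k+1) = \Omega(k\,6^k)$ and $N(3k+2) = \Omega(k^2\,6^k)$.
\end{theorem}

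So Frohmader's complexes are a vanishing proportion of those that attain the bound. The new ingredient is a switch that changes only the triples through one pair of vertices. A typical complex of Frohmader's has linearly many places where a switch can be made, and on $3k+2$ vertices two switches can be made at once.

Conjecture~\ref{conj} remains open, and we prove no upper bound on $N(n)$. The conjecture would make the limiting maximum density of triangles $5/9$. Flag algebras give upper bounds of $.561666$, by Razborov \cite{razflag}, and more recently $.557789$, by Jeong, Park, Im, Lee, and Yang \cite{jeong}. Razborov \cite{razfdf, razforb} has also proved the density $5/9$ for several classes of complexes that contain Kostochka's examples.

Section~2 defines the switch, shows that it preserves the number of missing triples, and counts the ways to apply it. Section~3 determines when two of the resulting complexes are isomorphic and proves Theorem~\ref{main}. Section~4 compares the new complexes with the old ones and discusses what is left open.

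\section{The construction}

We begin with a broad construction, restrict it to complexes that attain the bound, and then introduce the switch. The rest of the section describes an explicit supply of complexes to switch, and counts the choices.

Throughout, $n = 3k+r$ with $r \in \{1,2\}$ and $k \geq 4$, and we put $m = k-1$. The letters $i,j,l$ always denote $0,1,2$ in some order, and so do $c,p,q$.

\begin{construction} \label{base}
\textup{A \textit{frame} $\Gamma$ is an orientation of a complete tripartite graph on $n-3$ vertices, with labeled \textit{parts} $S_0, S_1, S_2$, such that no two parts together contain a directed 4-cycle. Write $N^+(v)$ for the set of out-neighbors of $v$ in $\Gamma$. The \textit{out-degree} of $v$ is $|N^+(v)|$.}

\textup{Add three vertices $w_0, w_1, w_2$, called \textit{anchors}, and an arc from each vertex of $S_i$ to $w_i$. Put}
$$K_i = S_i \cup \{w_j, w_l\}, \qquad Q(v) = N^+(v) \cup \{w_i\} \quad \textup{for } v \in S_i.$$
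\textup{The sets $K_i$ are the \textit{clusters}. The missing triples of $C(\Gamma)$ are}
\begin{enumerate}
\item \textup{the triples contained in a cluster, and}
\item \textup{the triples $vtt'$ with $t, t' \in Q(v)$.}
\end{enumerate}
\end{construction}

Without the anchors, this is the tripartite case of the construction of Fon-der-Flaass \cite{fdf}. Note that any two vertices either lie in a common cluster or are joined by an arc, and not both.

\begin{lemma} \label{valid}
Every four vertices of $C(\Gamma)$ contain a missing triple.
\end{lemma}

\proof Suppose that some four vertices do not. Then no three of them lie in a cluster, and none has two arcs to the others. If $a$ of them are anchors, they therefore span at most $4-a$ arcs.

If $a=0$, the four vertices are split among the parts as $2+1+1$ or $2+2$. The first case gives five arcs. The second gives four arcs, one leaving each vertex, and these form a directed 4-cycle. If $a=1$ and the anchor is $w_i$, the other vertices are either one from each part, or two from $S_i$ and one from another part. Both cases give four arcs. If $a=2$ and the anchors are $w_j, w_l$, the other vertices are one from $S_j$ and one from $S_l$, giving three arcs. If $a=3$, the fourth vertex lies in a cluster with two anchors. Every case is a contradiction. \endproof

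\begin{definition}
\textup{A frame is \textit{balanced} if every part has $m$ or $m+1$ vertices and every out-degree is $m$ or $m+1$. We then call a part \textit{small} or \textit{large}, and a vertex \textit{low} or \textit{high}, accordingly. There are $r$ large parts.}
\end{definition}

\begin{lemma} \label{count}
If $\Gamma$ is balanced, then $C(\Gamma)$ has exactly $T(n)$ missing triples.
\end{lemma}

\proof The number of missing triples is $\sum_i \binom{|K_i|}{3} + \sum_v \binom{|Q(v)|}{2}$. A low vertex contributes $\binom{k}{2}$ to the second sum, and a high vertex contributes $k$ more. If $r=1$, the frame has $3m^2+2m$ arcs, so $m$ vertices are high. If $r=2$, it has $3m^2+4m+1$ arcs, so $2m+1$ vertices are high. The two totals are
$$\binom{k+2}{3} + 2\binom{k+1}{3} + (3k-2)\binom{k}{2} + k(k-1) = k^2(2k-1)$$
and
$$2\binom{k+2}{3} + \binom{k+1}{3} + (3k-1)\binom{k}{2} + k(2k-1) = k^2(2k+1).$$
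\endproof

We can now define the switch.

\begin{construction} \label{switch}
\textup{Let $\Gamma$ be a balanced frame. Two vertices of the same part are \textit{twins} if they have the same out-neighbors. A pair of twins is \textit{admissible} if they are low, their part is large, and they have out-neighbors in both of the other parts.}

\textup{Let $M$ be a set of admissible pairs, with at most one in each part. We call these pairs, and their vertices, \textit{switched}. Obtain $C(\Gamma, M)$ from $C(\Gamma)$ as follows. For each switched pair $\{x,y\} \subseteq S_p$ and each other vertex $t$, make $xyt$ a triangle if $t \in K_p$, and make it missing if $t \notin K_p$. Leave all other triples as they are.}
\end{construction}

The switched pairs are disjoint, so no triple contains two of them. The requirement of out-neighbors in both other parts will be used only in Section~3.

\begin{theorem} \label{attain}
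$C(\Gamma, M)$ is a complex with exactly $T(n)$ missing triples.
\end{theorem}

\proof Let $\{x,y\} \subseteq S_p$ be switched. In $C(\Gamma)$, the triple $xyt$ is missing when $t \in K_p$ or when $t$ has arcs to $x$ and $y$. As $x$ and $y$ are twins, this leaves exactly the $t \in Q(x)$ to form triangles with them. There are $m+1$ of these, since $x$ is low. After the switch, the triangles come from $t \in K_p \setminus \{x,y\}$. There are again $m+1$, since $S_p$ is large. By Lemma~\ref{count}, there are $T(n)$ missing triples.

A set of four vertices that contains no switched pair is unaffected, so Lemma~\ref{valid} applies to it. Consider a set $\{x,y,t,t'\}$ with $\{x,y\} \subseteq S_p$ switched. If $t \notin K_p$, then $xyt$ is missing, and likewise for $t'$. Otherwise $xtt'$ lies in $K_p$ and contains no switched pair, so it is missing. \endproof

To use this, we need many balanced frames with many admissible pairs. The frames below give the complexes of Frohmader \cite{frohmader} in a different notation: the anchors are his bottom row, and the parts are his color sets. Our proofs do not rely on this identification.

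\begin{construction} \label{arrays}
\textup{An \textit{array} is built by the following sequence of choices. Start with $r$ \textit{top vertices} in distinct parts. If $r=2$, join them by an arc in either direction. Then add rows $m, m-1, \ldots, 1$ in this order, each below the previous one.}

\textup{A row has three vertices. Each has a \textit{type} $(c,p,q)$, meaning that it lies in \textit{column} $c$ and in part $S_p$, and has \textit{target} $q$. It sends arcs to all previously added vertices of $S_q$, and receives arcs from all previously added vertices of $S_c$. Just before row $h$ is added, each part will have $m-h$ or $m-h+1$ vertices, and we call it \textit{currently small} or \textit{currently large} accordingly. The row must be of one of the following two kinds.}
\begin{enumerate}
\item \textup{A \textit{cyclic row} has types $(c,p,q)$, $(p,q,c)$, $(q,c,p)$. Each vertex sends an arc to the vertex of the row that lies in its target part.}
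\item \textup{A \textit{mixed row} has types $(l,i,j)$, $(j,i,l)$, $(i,j,l)$, where $S_l$ is currently large and $S_i$ is currently small. There is an arc from the first vertex to the third. The second and third are joined by a \textit{free arc}, in either direction.}
\end{enumerate}
\end{construction}

Each row has one vertex in each column. A cyclic row adds one vertex to each part. A mixed row adds two vertices to $S_i$ and one to $S_j$, so that $S_i$ becomes currently large and $S_l$ currently small. Thus the part sizes behave as stated.

For $0 \leq h \leq m$, consider the vertices above row $h$ (all vertices if $h=0$), and let $e_h$ be the index of the part whose size among them differs from the other two. Given $e_h$ and any desired value of $e_{h-1}$, there are exactly two choices for row $h$. They are the two cyclic rows if $e_{h-1} = e_h$, and the two versions of one mixed row otherwise. Hence there are $3 \cdot 6^m$ arrays if $r=1$, and $6^{m+1}$ if $r=2$.

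For each index $c$, arrange the vertices outside $S_c$ in a sequence, called \textit{list $c$}, as follows. First come the vertices of column $c$, from row 1 up to row $m$. Next come the top vertices outside $S_c$. Last come the vertices with target $c$, from row $m$ down to row 1. The two ends of a free arc, or of the arc between the top vertices, are listed with the tail first. A \textit{block} of a list is a maximal run of consecutive vertices from the same part.

\begin{lemma} \label{lists}
Every arc between two vertices of a list goes forward in that list. Every array is a balanced frame. The head of a free arc is low and its tail is high. Any other vertex of a row is low exactly if its target part is currently small when the row is added.
\end{lemma}

\proof Take an arc within list $c$ whose ends are at different heights, and let $v$ be the lower end. If $v$ is in column $c$, then the other end lies in the target part of $v$, so $v$ is the tail; it also comes first in the list. If $v$ has target $c$, then $v$ is the head and comes later in the list. An arc within a row is either a free arc or goes from column $c$ to a vertex with target $c$. So all arcs go forward, and no two parts contain a directed cycle.

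A vertex of $S_p$ has exactly one out-neighbor in each lower row, namely the vertex in column $p$. Hence a top vertex has out-degree $m$ or $m+1$. Take a vertex in row $h$, and let $\epsilon$ be 1 if its target part is currently large when the row is added, and 0 otherwise. If it has $\delta$ out-neighbors in its own row, its out-degree is
$$(m-h+\epsilon) + \delta + (h-1) = m-1+\epsilon+\delta.$$
The ends of a free arc have $\epsilon = 1$, with $\delta = 0$ for the head and $\delta = 1$ for the tail. All other vertices have $\delta = 1$. \endproof

\begin{definition} \label{sitedef}
\textup{A \textit{site} of an array is a pair $(h,\tau)$, where $2 \leq h \leq m-1$ and $\tau = (c,p,q)$ is a type, such that}
\begin{enumerate}
\item \textup{in the finished array, $S_p$ is large and $S_q$ is small; and}
\item \textup{rows $h$ and $h+1$ contain low vertices of type $\tau$, but row $h-1$ does not.}
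\end{enumerate}
\textup{The two low vertices form the \textit{pair of the site}, and we say that the site is \textit{in} $S_p$. A \textit{marked array} is an array together with a set of sites, possibly empty, with at most one in each part.}
\end{definition}

\begin{lemma} \label{sites}
The pair of a site is admissible. The pairs of two different sites of an array lie in different classes of twins.
\end{lemma}

\proof Let $v$ and $v'$ be vertices of type $\tau = (c,p,q)$, with $v'$ in the row just above $v$. They are consecutive in list $c$, so they have the same out-neighbors in $S_q$. In list $q$, the vertex $v$ comes after $v'$, so each of its out-neighbors in $S_c$ is an out-neighbor of $v'$. Hence $N^+(v) \subseteq N^+(v')$.

Let $x$ and $y$ be the vertices of the site $(h,\tau)$ in rows $h$ and $h+1$. Both are low, so the inclusion shows that they are twins. Let $z$ be the vertex of row $h-1$ in column $c$. If $z$ had type $\tau$, the inclusion would make it low, contrary to the definition of a site. So $z \in S_q$, and $z$ immediately precedes $x$ in list $c$.

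In particular, $x$ has an in-neighbor in $S_q$. Since $|S_q| = m = |N^+(x)|$, it has an out-neighbor in $S_c$. All its out-neighbors in $S_c$ follow it in list $q$, so they lie in column $p$ and in rows $1, \ldots, h$. As $h < m$, it also has an out-neighbor in $S_q$. Thus $\{x,y\}$ is admissible.

We have also shown that $x$ begins a block of list $c$. Different sites of type $\tau$ therefore lie in different blocks of that list, and do not give twins. The only other type in $S_p$ is $(q,p,c)$. Let $x'$ be the lower vertex of a site of that type. The vertex of row $m$ in column $p$ is higher than both $x$ and $x'$. It lies in $S_q$ or in $S_c$, so it is an out-neighbor of exactly one of them, and they are not twins. \endproof

Thus every marked array gives a complex of Construction~\ref{switch}, obtained by switching the pairs of its chosen sites.

\begin{lemma} \label{marked}
The number of marked arrays is at least six times the corresponding bound in Theorem~\ref{main}.
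\end{lemma}

\proof Suppose first that $r=1$. Then $e_h$ indexes the large part above row $h$. Fix a type $\tau = (c,p,q)$. The first condition of Definition~\ref{sitedef} says that $e_0 = p$. Let $A_{ab}$ be the number of choices of row $h$ with $e_{h-1} = a$ and $e_h = b$ that contain a low vertex of type $\tau$. We read $A$ off from Lemma~\ref{lists}.

A cyclic row contributes 1 when $a = b \neq q$. A mixed row has $a = i$ and $b = l$. Its first vertex is always low, contributing 2 when $(a,b) = (p,c)$. Its second and third vertices are each low in one of the two versions, contributing 1 when $(a,b) = (p,q)$ and 1 when $(a,b) = (c,q)$. With the indices in the order $p,c,q$, the matrix $A$ and the matrix $J$ counting all rows are
$$A = \left(\begin{array}{ccc} 1&2&1 \\ 0&1&1 \\ 0&0&0 \end{array}\right), \qquad J = \left(\begin{array}{ccc} 2&2&2 \\ 2&2&2 \\ 2&2&2 \end{array}\right).$$
The number of arrays in which $(h,\tau)$ is a site is
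$$(1,0,0)\, J^{h-2} (J-A) A^2 J^{m-h-1}\, (1,1,1)^{\top}.$$
Since $(J-A)A^2 (1,1,1)^{\top} = (8,18,20)^{\top}$, this equals $8 \cdot 6^{m-3}$ for $h=2$, and $92 \cdot 6^{m-4}$ for $3 \leq h \leq m-1$. Summing over $h$ and the six types, and adding the arrays with no chosen site, we get
$$3 \cdot 6^m + 6^{m-3}(92m-228) = 6 \cdot \Big(1 + \frac{23k-80}{162}\Big) \cdot \frac{1}{2}\, 6^{k-1}$$
marked arrays.

Now suppose that $r=2$. Then $e_h$ indexes the small part above row $h$. By Lemma~\ref{lists}, row $h$ has exactly one low vertex. Its type $\lambda_h$ has target $e_{h-1}$, and the two choices of row $h$ for given $e_{h-1}$ and $e_h$ give the two types with this target. An array is therefore specified by an arbitrary sequence of types $\lambda_1, \ldots, \lambda_m$, together with one of the six choices of top vertices.

Choose an array uniformly at random, and condition on $e_0$. There are two types $\tau$ and $\tau'$ with target $e_0$, one in each large part, and these are the possible types of sites. The type $\lambda_1$ is uniform on $\{\tau, \tau'\}$, and the other $\lambda_h$ are uniform on all six types, all independently. Now $(h,\tau)$ is a site exactly if $\lambda_{h-1} \neq \lambda_h = \lambda_{h+1} = \tau$. This has probability $3/216$ for $h=2$, and $5/216$ for $3 \leq h \leq m-1$. The same holds for $\tau'$, so the expected number of sites is
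$$2 \cdot \frac{3+5(m-3)}{216} = \frac{5k-17}{108}.$$

Let $3 \leq h, h' \leq m-1$. If $|h-h'| \geq 3$, then $(h,\tau)$ and $(h',\tau')$ are both sites with probability $(5/216)^2$, by independence. If $|h-h'| = 2$, the probability is $(5/216)(1/36)$, which is larger. There are $k-4$ values of $h$, and for each there are at least $k-7$ values of $h'$ with $|h-h'| \geq 2$. So the expected number of ways to choose zero, one, or two sites is at least
$$1 + \frac{5k-17}{108} + \frac{25(k-4)(k-7)}{216^2}.$$
Multiplying by the number $6 \cdot 6^{k-1}$ of arrays completes the proof. \endproof

\section{Ruling out isomorphisms}

Relabeling the three parts does not change the isomorphism class of a complex. We show that this is the only way in which different marked arrays can give isomorphic complexes. As in Frohmader's proof \cite{frohmader}, the main task is to recognize the bottom vertices up to an automorphism. Once the anchors are known, everything else can be read off directly.

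We begin by recording which triples through an anchor are missing.

\begin{lemma} \label{facts}
In $C(\Gamma,M)$, the following hold.
\begin{enumerate}
\item[(a)] If $t,t' \in Q(v)$, then $vtt'$ is missing.
\item[(b)] The triple $w_jw_lt$ is missing exactly if $t \in S_i$.
\item[(c)] If $t$ and $t'$ lie in different parts, then $w_itt'$ is missing exactly if one of $t,t'$ lies in $S_i$ and has an arc to the other.
\item[(d)] If $t,t' \in S_i$, then $w_itt'$ is missing exactly if $\{t,t'\}$ is switched, and $w_jtt'$ is missing exactly if it is not.
\end{enumerate}
Consequently, the complex and its labeled anchors determine $\Gamma$ and $M$.
\end{lemma}

\proof A switch only creates triangles inside a cluster, which gives (a). The triples in (b) and (c) contain no switched pair, so these statements follow from Construction~\ref{base}. In $C(\Gamma)$, the first triple in (d) is a triangle and the second is missing, and switching $\{t,t'\}$ reverses both. Finally, (b) determines the parts, (c) the arcs, and (d) the switched pairs. \endproof

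\begin{definition}
\textup{A vertex $z$ of a complex is an \textit{apex} if there is a triangle $t_1t_2t_3$, not containing $z$, such that $zt_1t_2$, $zt_1t_3$, and $zt_2t_3$ are all missing.}
\end{definition}

\begin{lemma} \label{apex}
In $C(\Gamma,M)$, every switched vertex is an apex, and no anchor is an apex.
\end{lemma}

\proof A switched vertex $x \in S_i$ has out-neighbors $t \in S_j$ and $t' \in S_l$. By Lemma~\ref{facts}(c), $w_itt'$ is a triangle. Its vertices lie in $Q(x)$, so $x$ is an apex by Lemma~\ref{facts}(a).

Let $G$ be the graph of pairs $tt'$ such that $w_itt'$ is missing. Its vertex set is the disjoint union of $S_i$, $K_j \setminus \{w_i\}$, and $K_l \setminus \{w_i\}$. By Lemma~\ref{facts}, $G$ has no edges between the last two sets, and no switched pair within either of them is an edge. The neighbors of $v \in S_i$ outside $S_i$ are the vertices of $N^+(v)$. The only possible edge within $S_i$ is a switched pair.

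Take three vertices that are pairwise adjacent in $G$. If none is in $S_i$, they lie in a cluster and contain no switched pair. If exactly one is in $S_i$, it has arcs to the other two. Otherwise, they consist of the switched pair of $S_i$ and a vertex outside $K_i$. In each case they form a missing triple, so $w_i$ is not an apex. \endproof

For the next two lemmas, suppose that a single complex is both $C(\Gamma,M)$ and $C(\Gamma',M')$. Arcs, parts, anchors, and the sets $K_i$ and $Q(v)$ refer to the first description unless we say otherwise. Let $U$ be the set of anchors of the second description. For distinct $u,v \in U$, put
$$K(uv) = \{u,v\} \cup \{t : uvt \textup{ is missing}\}.$$
By Lemma~\ref{facts}(b), the three sets $K(uv)$ are the clusters of the second description. In particular, they cover all the vertices, and $U$ is a triangle. Being an apex depends only on the complex, so Lemma~\ref{apex} gives two further facts.
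\begin{enumerate}
\item[(i)] No vertex of $U$ is switched in the first description.
\item[(ii)] Either $K(uv)$ contains no triangle, or its triangles are exactly its triples through one pair, which we call its \textit{special pair}. A special pair contains none of $w_0,w_1,w_2$.
\end{enumerate}

\begin{lemma} \label{clusters}
Let $u$ and $v$ be distinct vertices of $U$.
\begin{enumerate}
\item If $u,v \in K_i$, then $K(uv) = K_i$.
\item If there is an arc from $u$ to $v$, then $K(uv) = \{u\} \cup Q(u)$. Moreover, $Q(u)$ contains no triangle, and $N^+(u)$ lies in a single part.
\end{enumerate}
\end{lemma}

\proof By (i), a triple containing both $u$ and $v$ has the same status as in $C(\Gamma)$.

In the first case, this gives $K_i \subseteq K(uv)$. If $K(uv)$ had another vertex $t$, then $tw_jw_l$ would be a triangle in $K(uv)$, by Lemma~\ref{facts}(b). Every pair in this triangle contains an anchor, contradicting (ii).

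In the second case, let $u \in S_i$. By Lemma~\ref{facts}(a), we have $Q(u) \subseteq K(uv)$, and every pair in $Q(u)$ forms a missing triple with $u$. So $Q(u)$ contains no special pair, and hence no triangle. As $w_i \in Q(u)$, Lemma~\ref{facts}(c) shows that $N^+(u)$ lies in a single part, say $S_j$.

Suppose that $K(uv)$ has a vertex $t$ outside $\{u\} \cup Q(u)$. Since $uvt$ is missing, $t$ has arcs to both $u$ and $v$. Then $t \notin S_i$, so $v \neq w_i$. Therefore $v \in S_j$ and $t \in S_l$. By Lemma~\ref{facts}(c), both $w_iut$ and $w_ivt$ are triangles, and both lie in $K(uv)$. The special pair must be $\{w_i,t\}$, contradicting (ii). \endproof

\begin{lemma} \label{anchors}
Some automorphism of the complex takes $\{w_0,w_1,w_2\}$ to $U$.
\end{lemma}

\proof By Lemma~\ref{clusters}, each set $K(uv)$ has a \textit{base} $j$ with the following property. It consists of vertices of $S_j$, anchors other than $w_j$, and at most one further vertex. This further vertex, which we call its \textit{tail}, exists when $u$ and $v$ are joined by an arc, and it is the tail of that arc. Each vertex of $U$ lies in two of the sets. It is the tail of at most one of them, since $U$ is a triangle.

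Every index $j$ is a base. If not, then each vertex of $S_j$ would be a tail, because the three sets cover all the vertices. Two vertices $u,v$ of $U$ would then lie in $S_j$, and $K(uv) = K_j$ would have base $j$ after all. We may thus name the three sets $K'_0, K'_1, K'_2$ according to their bases.

Next, $S_j \subseteq K'_j$. Indeed, a vertex of $S_j$ that lies in one of the other two sets is the tail of that set. It then belongs to $U$, so it lies in a second set of which it is not the tail. That set must be $K'_j$.

Let $u_l$ be the vertex of $U$ in $K'_i \cap K'_j$. If it is an anchor, then it is $w_l$. Otherwise it is the tail of exactly one of these two sets, say $K'_j$, and so it lies in $S_i$. Since $S_j \subseteq K'_j$, Lemma~\ref{clusters} gives $N^+(u_l) = S_j$. The same lemma shows that $Q(u_l)$ contains no triangle, so $S_j$ contains no switched pair.

We claim that interchanging $u_l$ and $w_l$ is then an automorphism. Let $t$ and $t'$ be two other vertices. We have $Q(u_l) = K_j \setminus \{w_l\}$, and both $u_l$ and $w_l$ have $S_l$ as their set of in-neighbors. So in $C(\Gamma)$, each of $u_ltt'$ and $w_ltt'$ is missing exactly when $\{t,t'\}$ lies in $K_i$, lies in $K_j$, or is an arc leaving $S_l$. By (i), switching can affect these two triples only if $\{t,t'\}$ is a switched pair. If this pair is in $S_i$, both become triangles. If it is in $S_l$, both are missing after the switch. This proves the claim.

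The sets $\{u_l,w_l\}$ are pairwise disjoint, so the product of these interchanges takes each $w_l$ to $u_l$. \endproof

It remains to compare the marked arrays themselves. Call an isomorphism of frames \textit{strict} if it preserves the labels of the parts.

\begin{lemma} \label{strict}
If a strict isomorphism between two marked arrays takes the switched pairs of one onto those of the other, then the marked arrays are the same.
\end{lemma}

\proof In a list, any two vertices from different parts are joined by an arc, which fixes their order by Lemma~\ref{lists}. So the frame determines the sequence of blocks of each list. In particular, the two arrays have the same sequence of part labels along each list.

The first $m$ labels in list $c$ give the types of the vertices in column $c$. Hence the two arrays have the same types in every row. The part sizes then show that their top vertices are in the same parts. The only remaining choices are the directions of the free arcs and of the arc between the top vertices. The ends of such an arc occupy two known positions in a list and lie in different parts, so the labels determine its direction too. Thus the arrays are the same.

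The given isomorphism is now an automorphism that maps each block to itself. It therefore sends each vertex to itself or to a twin. By Lemma~\ref{sites}, the chosen sites are the same. \endproof

\smallskip\noindent {\it Proof of Theorem~\ref{main}: \ } By Lemma~\ref{sites} and Theorem~\ref{attain}, every marked array gives a complex with $T(n)$ missing triples. Suppose that two of these complexes are isomorphic. By Lemma~\ref{anchors}, some isomorphism between them takes anchors to anchors. By Lemma~\ref{facts}, it restricts to an isomorphism of frames that preserves switched pairs and permutes the three part labels.

If seven marked arrays gave isomorphic complexes, we could choose such an isomorphism from each of them to one fixed member of the seven. Two would induce the same permutation of the labels. These two would then be related by a strict isomorphism preserving switched pairs, contrary to Lemma~\ref{strict}. So each isomorphism class comes from at most six marked arrays, and Lemma~\ref{marked} gives the theorem. \endproof

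\section{Concluding remarks}

Frohmader observed that each of his complexes is an induced subcomplex of one of Kostochka's. This fails as soon as a pair is switched. Let $\{x,y\} \subseteq S_i$ be switched, with out-neighbors $t \in S_j$ and $t' \in S_l$. The five vertices $x,y,w_i,t,t'$ span exactly one triangle, namely $w_itt'$. Their nine missing triples form the hypergraph that Razborov \cite{razforb} calls $H_3$, and he proved that it is not an induced subgraph of any of Kostochka's examples. It is one of the three configurations that he excludes in order to prove the density $5/9$. Our construction shows that it nevertheless occurs in complexes that attain the bound exactly, for every $n \geq 13$ not divisible by three.

The constants in Theorem~\ref{main} are not the best possible. For example, Lemma~\ref{sites} used the smallness of $S_q$ only to find an out-neighbor of $x$ in $S_c$. A vertex of type $(p,c,q)$ in a row below $x$ serves equally well. When $r=2$, such a vertex exists below row $h$ with probability at least $1-(5/6)^{h-2}$. Allowing these sites gives each large part two usable types in place of one, and the count in Lemma~\ref{marked} then yields
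$$N(3k+2) \geq \Big(\frac{25}{11664} - o(1)\Big)\, k^2\, 6^{k-1}.$$

The powers of $k$ reflect a real limit of Construction~\ref{switch}. If two disjoint pairs in the same part are switched, their four vertices contain no missing triple. A switch of low twins in a small part creates one more missing triple than it removes. So the construction allows one switch for each large part. When $n = 3k$ there are no large parts, and we obtain no improvement of Kostochka's bound. This agrees with the value $N(12) = 4$ found in \cite{ars}.

We do not claim that our list is complete, and we have not been able to decide whether its order of growth is the true one.

\begin{problem}
Is $N(3k+r) = O(k^r\, 6^k)$ for $r=1$ and $r=2$?
\end{problem}

\end{document}
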